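\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fun}[1]{[#1\rightarrow #1]}
\newcommand{\id}{\mathsf{id}}
\newcommand{\im}{\mathsf{im}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TM}{\mathcal{D}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\tab}{\mathsf{tab}}
\newcommand{\any}{\mathsf{any}}
\newcommand{\suc}{\mathsf{succ}}

\title{A solution of the universal retraction problem\\ for continuous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
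When types are interpreted as retractions of a model of the
$\lambda$-calculus, a type of all types is a universal retraction: a
retraction whose fixed points are exactly the retractions. It is known that
Scott's model $P\omega$ has none, and that there are stable models which have
one. We prove that no non-trivial reflexive dcpo has a universal retraction.
The model need not be algebraic, continuous or pointed. The obstruction is a
densely ordered chain, and for bounded complete domains it is the only one. We
also show that the closed term model of the $\lambda$-calculus with join has no
universal retraction, which answers a question of Obermeyer. On the other hand,
a universal retraction is consistent with join and extensionality, as an
$\omega_1$-continuous model shows.
\end{abstract}

\section*{Introduction}

In 1976, Scott \cite{Scott} proposed to represent data types by the retractions
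of a single domain, the graph model $P\omega$. He found that the closure
operators are the fixed points of one closure operator, which thus serves as a
type of all types, and he raised the corresponding question for arbitrary
retractions. For $P\omega$ the answer is negative, by results of Ershov and of
Hosono and Sato \cite{HS}. Later models of polymorphism therefore used smaller
classes, such as the finitary retractions of McCracken \cite{McCracken} and the
finitary projections of Amadio, Bruce and Longo \cite{ABL}. Amadio and Longo
\cite{AL} considered the extension $\lambda\beta p$ of the $\lambda$-calculus by
a retraction $p$ of all retractions. Berardi \cite{Berardi} obtained a model of
it by replacing continuous functions with stable ones, and Amadio \cite{Amadio}
extended the construction to stable bifinite domains. Berline \cite{Berline}
studied the question of which models have such an element under the name of the
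\emph{universal retraction problem}.

The classical negative argument shows that the retractions do not form a
continuous lattice, whereas every retract of a continuous lattice is one. It
needs the function space to be a continuous domain, so it does not apply to an
arbitrary reflexive dcpo. To our knowledge this general case has not been
settled. Nor does the argument apply to term models, which are not even
directed complete. Obermeyer \cite{Obermeyer} has recently developed Scott's
types inside the closed term model $\TM$ of the $\lambda$-calculus with join,
and he leaves open whether $\TM$ has a universal retraction.

We answer both questions negatively (Theorems \ref{reflexive} and \ref{term}).
The proofs are elementary and rest on one observation. If $p$ is a universal
retraction and $f$ is any function, then $p(f)$ is an idempotent which lies below
every retraction above $f$. We approximate a suitable retraction $a$ by functions
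$f$ with so many retractions above them that $p(f)$ has to be very small. By
continuity $p(a)$ is then too small to be $a$.

The same observation gives exact answers for the usual domains. A bounded
complete domain has a universal retraction if and only if it contains no dense
chain (Theorem \ref{character}). On a Scott domain, McCracken's class is the
\emph{only} class of retractions which contains those with finite image and has
a type of all types (Theorem \ref{unique}). In these two statements existence is
essentially due to McCracken, and what is new is the converse. The last section
shows that the negative results disappear when continuity is weakened to
$\omega_1$-continuity.

\section{Retractions}

\subsection{Domains}

A \emph{dcpo} is a poset in which every directed subset has a supremum. We do
not require a least element. The Scott continuous maps from a dcpo $D$ to itself
form a dcpo $\fun{D}$ for the pointwise order. Composition, which we often write
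by juxtaposition, is continuous.

We write $x\ll y$ if every directed set with supremum $\geq y$ has an element
$\geq x$, and $x$ is \emph{compact} if $x\ll x$. A dcpo is \emph{continuous} if
each element is a directed supremum of elements $\ll$ it, and \emph{algebraic} if
each element is a directed supremum of compact elements. A \emph{bc-domain} is a
continuous dcpo with a least element in which bounded subsets have suprema. All
non-empty subsets then have infima. A \emph{Scott domain} is an algebraic
bc-domain.

A \emph{retraction} of $D$ is an element $a$ of $\fun{D}$ with $aa=a$. Its image
$\im(a)$ is closed under directed suprema. We call $a$ \emph{finite} if $\im(a)$
is finite, and \emph{finitary} if $\im(a)$ is algebraic. We use the following
standard facts \cite{Gierz}.

\begin{description}
\item[(F1)] In a continuous dcpo, if $e\ll x$ then $e\ll y\ll x$ for some $y$,
and there is a Scott open filter $U$ with $x\in U\subseteq{\uparrow}e$.
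\item[(F2)] The image of a retraction of a bc-domain is a bc-domain.
\item[(F3)] If $D$ is a Scott domain then bounded subsets of $\fun{D}$ have
suprema, and $\id$ is a directed supremum of finite retractions.
\end{description}

\subsection{Universal retractions}

\begin{definition}
A \emph{classifier} on a dcpo $D$ is a continuous map
$p:\fun{D}\rightarrow\fun{D}$ such that $p(f)$ is a retraction for all $f$, and
$p(a)=a$ for all finite retractions $a$. It is a \emph{universal retraction} if
$p(a)=a$ for all retractions $a$.
\end{definition}

There is a corresponding notion inside any model of the $\lambda$-calculus. We
write $a\circ b$ for $\lambda x.a~(b~x)$.

\begin{definition}\label{internal}
An element $p$ of a model of the $\lambda$-calculus is a \emph{universal
retraction of the model} if, for all elements $x$ and $a$,
$$
(p~x)\circ(p~x)=p~x
\qquad\mbox{and}\qquad
a\circ a=a~\Rightarrow~p~a=a.
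$$
\end{definition}

One usually asks for $p\circ p=p$ as well. This is not needed for our negative
results, and in an extensional model it follows from the two conditions.

\section{The retractions fixed by a classifier}

\subsection{Finite retractions above an approximation of the identity}

Let $E$ be a bc-domain. We let $\sigma$ range over the finite sets of pairs
$(U,e)$, where $U$ is a Scott open filter of $E$ and $U\subseteq{\uparrow}e$. We
define
$$
\tau_\sigma(x)=\{(U,e)\in\sigma\mid x\in U\},
\qquad
h_\sigma(x)=\bigsqcup\{e\mid (U,e)\in\tau_\sigma(x)\}.
$$
The supremum exists and is $\leq x$, since $x$ is an upper bound. The map
$\tau_\sigma$ is monotone. If $X$ is directed then
$\tau_\sigma(\bigsqcup X)=\tau_\sigma(x)$ for some $x\in X$, because the finitely
many sets $U$ are open. Hence every monotone function of $\tau_\sigma(x)$ is a
continuous function of $x$. In particular $h_\sigma$ is continuous. The maps
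$h_\sigma$ form a directed family, and its supremum is $\id$ by (F1).

In general $h_\sigma$ is not idempotent. The next lemma finds idempotents above
it which move a prescribed point downwards.

\begin{lemma}\label{finite}
For all $\sigma$ and all $w\in E$ there is a finite retraction $b$ of $E$ such
that $h_\sigma\leq b$ and $b(w)\ll w$.
\end{lemma}

\begin{proof}
Write $\tau$ for $\tau_\sigma$ and let $\mathcal{T}$ be its image, which is
finite. For each $S\in\mathcal{T}$ choose $x_S$ with $\tau(x_S)=S$. Since $w$ is
a directed supremum of elements $\ll w$, we can arrange that $x_{\tau(w)}\ll w$.
Put
$$
y_S=\bigwedge\{x_T\mid T\in\mathcal{T},~S\subseteq T\}.
$$
If $(U,e)\in S$ then all the $x_T$ in this finite meet belong to the filter $U$,
so $y_S\in U$. Thus $S\subseteq\tau(y_S)$. As $y_S\leq x_S$, we get
$\tau(y_S)=S$. Clearly $S\subseteq S'$ implies $y_S\leq y_{S'}$.

Define $b(x)=y_{\tau(x)}$. This is a monotone function of $\tau(x)$, so it is
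continuous and has finite image. We have $\tau(b(x))=\tau(x)$. It follows that
$b$ is idempotent and that $h_\sigma(x)=h_\sigma(b(x))\leq b(x)$. Finally
$b(w)\leq x_{\tau(w)}\ll w$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a classifier on a dcpo $D$. If $p(a)=a$ and $\im(a)$ is a bc-domain,
then $\im(a)$ is algebraic.
\end{theorem}

\begin{proof}
Let $E=\im(a)$. Write $a=sr$, where $s:E\rightarrow D$ is the inclusion and
$rs=\id$. The retractions $g_\sigma=p(sh_\sigma r)$ form a directed family with
supremum $p(a)=a$. So each $y\in E$ is the directed supremum of the elements
$r(g_\sigma(s(y)))$, and it suffices to show that these are compact in $E$.

Fix $y$ and $\sigma$, and put $z=g_\sigma(s(y))$ and $w=r(z)$. Take $b$ as in
Lemma \ref{finite}. Then $sbr$ is a finite retraction of $D$ above $sh_\sigma r$,
and so
$$
g_\sigma\leq p(sbr)=sbr.
$$
Since $g_\sigma$ is idempotent we have $z=g_\sigma(z)\leq s(b(w))$. Applying $r$
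gives $w\leq b(w)\ll w$, so $w$ is compact.
\end{proof}

Nothing is assumed about $D$ in this theorem. The way-below relation is used only
in the image of $a$.

\subsection{Dense chains}

\begin{definition}
A \emph{dense chain} in a poset is a family $(d_q)$, indexed by the rationals
$q\in[0,1]$, such that $q<q'$ implies $d_q<d_{q'}$.
\end{definition}

The two parts of the next lemma belong to the folklore of domain theory; compare
\cite{Gierz}.

\begin{lemma}\label{chain}
\begin{enumerate}
\item A dcpo with a dense chain has a retraction whose image is isomorphic to
the real interval $[0,1]$.
\item A continuous dcpo without a dense chain is algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, define $s:[0,1]\rightarrow D$ and $r:D\rightarrow[0,1]$ by
$$
s(t)=\bigsqcup\{d_q\mid q<t\mbox{ or }q=0\},
\qquad
r(x)=\inf(\{q\mid x\leq d_q\}\cup\{1\}).
$$
The map $s$ is continuous and $r$ is monotone. Let $X\subseteq D$ be directed and
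let $q\leq1$ be a rational with $q>\sup r(X)$. Every $x\in X$ is then $\leq d_q$,
so $r(\bigsqcup X)\leq q$. This shows that $r$ is continuous. As the chain is
strictly increasing, we have $s(t)\leq d_q$ if and only if $t\leq q$. Hence
$rs=\id$, and $sr$ is the required retraction.

For the second part, suppose that the dcpo is not algebraic. Then there are
$x\ll y$ such that no compact $k$ satisfies $x\leq k\leq y$. By repeated
interpolation we find elements $d_q$, for $q$ dyadic in $[0,1]$, with $d_0=x$,
$d_1=y$ and $d_q\ll d_{q'}$ for $q<q'$. None of them is compact, so they are
pairwise distinct. It remains to note that the dyadic rationals and the rationals
of $[0,1]$ are order isomorphic.
\end{proof}

\begin{theorem}\label{dense}
A dcpo which contains a dense chain has no universal retraction.
\end{theorem}

\begin{proof}
The interval $[0,1]$ is a bc-domain whose only compact element is $0$. By Theorem
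\ref{main}, no classifier fixes the retraction given by Lemma \ref{chain}.
\end{proof}

\subsection{Bounded complete domains}

To see that these results are sharp we need a classifier. Its existence is
essentially McCracken's theorem that the finitary retractions form a retract of
the function space \cite{McCracken}. We include a proof for completeness.

\begin{lemma}\label{exist}
Every Scott domain $D$ has a classifier $p$ with $pp=p$.
\end{lemma}

\begin{proof}
For $f\in\fun{D}$, let $m(f)$ be the supremum of the retractions $g\leq f$ which
are compact elements of $\fun{D}$. It exists by (F3), and $m$ is continuous
because these $g$ are compact. For each of them $g=gg\leq m(f)m(f)$, so
$m(f)\leq m(f)m(f)$. The powers of $m(f)$ therefore increase, and
$$
p(f)=\bigsqcup_{n\geq1}m(f)^n
$$
is a retraction which depends continuously on $f$. Each of the $g$ above is
$\leq p(f)$, so $m(f)\leq m(p(f))\leq p(f)$. Taking powers gives $p(p(f))=p(f)$.

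Let $a$ be a finite retraction. Let $\pi$ range over a directed family of finite
retractions with supremum $\id$. For $y\in\im(a)$, the elements $a(\pi(y))$ form
a finite directed set with supremum $y$. Hence $a\pi a=a$ for all large enough
$\pi$. For such $\pi$ the map $\pi a\pi$ is a retraction below $a$, and $a$ is
the supremum of these retractions.

They are also compact. Indeed $\pi f\pi$ takes only finitely many values as $f$
varies. So if $\pi a\pi\leq\bigsqcup_i f_i$ with $(f_i)$ directed, then for some
$j$ we have $\pi a\pi\leq\bigsqcup_i\pi f_i\pi=\pi f_j\pi\leq f_j$. It follows
that $m(a)=a$ and $p(a)=a$.
\end{proof}

\begin{theorem}\label{unique}
The fixed points of any classifier on a Scott domain $D$ are exactly the finitary
retractions. Consequently, the finitary retractions form the only set of
retractions of $D$ which contains the finite ones and is the image of a
retraction of $\fun{D}$.
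\end{theorem}

\begin{proof}
A fixed point is finitary by (F2) and Theorem \ref{main}. Conversely, let $a=sr$
be finitary, factored through its image. This image is a Scott domain, so by (F3)
$a$ is a directed supremum of finite retractions $s\pi r$. Every classifier
therefore fixes $a$. The second statement follows from the first and Lemma
\ref{exist}.
\end{proof}

\begin{theorem}\label{character}
For a bc-domain $D$ the following are equivalent.
\begin{enumerate}
\item $D$ has a universal retraction.
\item $D$ contains no dense chain.
\item Every retraction of $D$ is finitary.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{dense}, (1) implies (2). A dense chain in the image of a
retraction is a dense chain in $D$, so (2) implies (3) by (F2) and Lemma
\ref{chain}. If (3) holds then $D=\im(\id)$ is a Scott domain, and the classifier
of Lemma \ref{exist} is universal by Theorem \ref{unique}.
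\end{proof}

For instance, the domain of finite and infinite words over an alphabet, ordered
by prefix, has a universal retraction. The domain of partial functions on $\NN$
has none.

\section{Application to models of the $\lambda$-calculus}

\subsection{Reflexive dcpos}

A dcpo $D$ is \emph{reflexive} if it comes with continuous maps
$F:D\rightarrow\fun{D}$ and $G:\fun{D}\rightarrow D$ such that $FG=\id$. It is
then a model of the $\lambda$-calculus, with application $x~y=F(x)(y)$ and
abstraction given by $G$ \cite{Barendregt}. It is \emph{non-trivial} if it has at
least two elements. We write $\num{n}$ for the Church numeral of $n$.

\begin{lemma}\label{haschain}
Every non-trivial reflexive dcpo contains a dense chain.
\end{lemma}

\begin{proof}
If the order were discrete, all maps $D\rightarrow D$ would be continuous and $F$
would be a surjection from $D$ onto $D^D$, against Cantor's theorem. So there are
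$u<v$ in $D$.

Let $\mathsf{eq}$ be a closed term such that
$\mathsf{eq}~\num{n}~\num{m}~x~y$ is convertible to $x$ if $n=m$ and to $y$
otherwise. The set
$$
U_n=\{z\in D\mid\mathsf{eq}~\num{n}~z~v~u\not\leq u\}
$$
is Scott open, and $\num{m}\in U_n$ if and only if $m=n$. For $X\subseteq\NN$,
let $f_X$ be the continuous map with value $v$ on $\bigcup_{n\in X}U_n$ and value
$u$ elsewhere. Then $f_X\leq f_{X'}$ if and only if $X\subseteq X'$. Since
$FG=\id$, the map $X\mapsto G(f_X)$ is an order embedding of the power set of
$\NN$ into $D$. This power set contains a dense chain, given by the Dedekind cuts
in an enumeration of $\QQ$.
\end{proof}

\begin{theorem}\label{reflexive}
No non-trivial reflexive dcpo has a universal retraction, either as a dcpo or as
a model of the $\lambda$-calculus.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{haschain} and Theorem \ref{dense}.
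Suppose that $p\in D$ satisfies Definition \ref{internal}, and put
$P(f)=F(p~G(f))$. This map is continuous. We have $a\circ b=G(F(a)F(b))$. So
$F(a)$ is a retraction whenever $a\circ a=a$, and this applies to $P(f)$. If $f$
is a retraction then $G(f)\circ G(f)=G(f)$, and so $P(f)=F(G(f))=f$. Thus $P$ is
a universal retraction of the dcpo $D$, which is impossible.
\end{proof}

\subsection{The $\lambda$-calculus with join}

We now consider the terms
$$
M,N::=x\mid\lambda x.M\mid M~N\mid M\sqcup N
$$
with $\beta$-reduction and the rules $M\sqcup N\rightarrow M$ and
$M\sqcup N\rightarrow N$. A closed term \emph{converges} if some reduction
sequence leads from it to a head normal form. We write $M\sqsubseteq N$ if $C[N]$
converges whenever $C[M]$ does. The model $\TM$ is the set of closed terms modulo
the induced equivalence. As usual $\I=\lambda x.x$, $\K=\lambda xy.x$, and $\Y$
is Curry's fixed point combinator. We take the following facts from
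\cite[Sections 2 and 3]{Obermeyer}.

\begin{description}
\item[(T1)] $\TM$ validates $\beta$-conversion and is extensional. Application is
monotone and $\sqcup$ is the binary join. There is a least element $\bot$, the
class of the terms that do not converge, and a greatest element $\top\neq\bot$.
\item[(T2)] We have $b\sqsubseteq c$ if and only if, for all finite lists
$\vec{x}$ of closed terms, $c~\vec{x}$ converges whenever $b~\vec{x}$ does.
\item[(T3)] If $b~\vec{x}$ converges, then some finite B\"ohm tree approximant of
$b$ converges on some finite approximants of $\vec{x}$.
\item[(T4)] There is an element $\Div$ with $\Div~\bot=\bot$ and $\Div~x=\top$
for all $x\neq\bot$.
\end{description}

Since $\TM$ is not a dcpo, Theorem \ref{dense} does not apply to it. The next
lemma provides all the continuity that we need. Let $\Y_j=\lambda h.h^j~\bot$.

\begin{lemma}\label{rational}
\begin{enumerate}
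\item If $b~x\sqsubseteq c~x$ for all $x$, then $b\sqsubseteq c$.
\item For every $g$, the element $g~\Y$ is the least upper bound of the elements
$g~\Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\bot~x\sqsubseteq\K~\bot~x=\bot$. For the first part we use (T2). Only
the empty list of arguments needs attention. If $c$ does not converge then
$b~x=\bot=\bot~x$ for all $x$, and $b=\bot$ by extensionality.

For the second part, the $\Y_j$ are the finite approximants of $\Y$, so $g~\Y$ is
an upper bound. If $g~\Y~\vec{x}$ converges then, by (T3) and monotonicity, so
does some $g~\Y_j~\vec{x}$. Hence $z~\vec{x}$ converges for any upper bound $z$,
and we conclude by (T2).
\end{proof}

We represent sets of numbers by streams, and relations by operators on streams.
Let $\langle x,y\rangle=\lambda k.k~x~y$, let $\suc$ be the successor on Church
numerals, and put
$$
\begin{array}{lcl}
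\get~x~m &=& m~(\lambda z.z~(\K~\I))~x~\K\\
\tab~y~u &=& y~(\lambda t\,n.\langle u~n,~t~(\suc~n)\rangle)~\num{0}\\
\any~y~u &=& y~(\lambda t\,m.(u~m)\sqcup(t~(\suc~m)))~\num{0}.
\end{array}
$$
By conversion we have $\get~(\tab~\Y~u)~\num{n}=u~\num{n}$ and
$$
\begin{array}{lcl}
\tab~\Y_j~u &=& \langle u~\num{0},\langle\dots,
   \langle u~\num{j-1},\bot\rangle\dots\rangle\rangle\\
\any~\Y_j~u &=& u~\num{0}\sqcup\dots\sqcup u~\num{j-1}\sqcup\bot.
\end{array}
$$
Lemma \ref{rational} then shows that $\any~\Y~u$ is the least upper bound of the
elements $u~\num{m}$, and that
\begin{equation}\label{tabmono}
u~\num{n}\sqsubseteq u'~\num{n}\mbox{ for all }n
\quad\Rightarrow\quad
\tab~\Y~u\sqsubseteq\tab~\Y~u'.
\end{equation}

For each decidable relation $R\subseteq\NN^2$ choose a closed term $\chi_R$ such
that $\chi_R~\num{m}~\num{n}$ is $\I$ if $(m,n)\in R$ and is $\K~\bot$ otherwise.
We define
$$
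\Phi_R=\lambda y\,x.\tab~y~(\lambda n.\any~y~
   (\lambda m.\chi_R~m~n~(\Div~(\get~x~m)))),
\qquad
[R]=\Phi_R~\Y.
$$
For $x\in\TM$ let $|x|=\{m\mid\get~x~\num{m}\neq\bot\}$. This set is monotone in
$x$. We write $R(X)$ for the image of a set $X$ under $R$, and $R;R'$ for the
relation $R$ followed by $R'$.

\begin{lemma}\label{relations}
Let $R,R',R_1,\dots,R_k$ be decidable relations.
\begin{enumerate}
\item $|[R]~x|=R(|x|)$.
\item If $R\subseteq R'$ then $[R]\sqsubseteq[R']$.
\item If $R=R_1;\dots;R_k$ then $[R]=[R_k]\circ\dots\circ[R_1]$.
\item $\Phi_R~\Y_j\sqsubseteq[R\cap\{0,\dots,j-1\}^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[R]~x=\tab~\Y~u$, where $u~\num{n}$ is $\top$ if $n\in R(|x|)$ and is
$\bot$ otherwise. This gives the first part. By (\ref{tabmono}) it also shows
that $R(|x|)\subseteq R'(|x'|)$ implies $[R]~x\sqsubseteq[R']~x'$. The second
part follows by Lemma \ref{rational}. For the third, take
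$x'=[R_{k-1}]~(\dots([R_1]~x))$. Then $R_k(|x'|)=R(|x|)$, so $[R_k]~x'=[R]~x$,
and we conclude by extensionality.

For the last part let $R'=R\cap\{0,\dots,j-1\}^2$. The formulas for $\tab~\Y_j$
and $\any~\Y_j$ show that $\Phi_R~\Y_j~x$ involves $\chi_R~\num{m}~\num{n}$ only
for $m,n<j$. Hence $\Phi_R~\Y_j=\Phi_{R'}~\Y_j\sqsubseteq[R']$.
\end{proof}

\begin{theorem}\label{term}
The model $\TM$ has no universal retraction.
\end{theorem}

\begin{proof}
Let $(q_m)$ be a computable enumeration of $\QQ$ without repetitions. For a
decidable set $S\subseteq\NN$ put
$$
R_S=\{(m,n)\in S^2\mid q_m<q_n\}.
$$
If $\{q_m\mid m\in S\}$ is dense in $\QQ$ then $R_S;R_S=R_S$, and $[R_S]$ is
idempotent by Lemma \ref{relations}. Let $A$ be the set of those $m$ for which
$q_m$ is dyadic, and put
$$
A_j=A\cap\{0,\dots,j-1\},\qquad B_j=A_j\cup(\NN\setminus A).
$$
Both the dyadic and the non-dyadic rationals are dense, so $a=[R_A]$ and
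$b_j=[R_{B_j}]$ are idempotent.

Consider a path whose steps lie alternately in $R_A$ and $R_{B_j}$. Its interior
points are pairwise distinct and belong to $A\cap B_j=A_j$, so there are at most
$j$ of them. The relation $(R_A;R_{B_j})^{j+1}$ is therefore empty, and
$$
(b_j\circ a)^{j+1}=[\emptyset].
$$

Suppose that $p$ is a universal retraction, and put $g_j=p~(\Phi_{R_A}~\Y_j)$. By
Lemma \ref{relations}, $\Phi_{R_A}~\Y_j$ is below $[R_{A_j}]$, and hence below
both $a$ and $b_j$. So $g_j\sqsubseteq p~a=a$ and $g_j\sqsubseteq p~b_j=b_j$.
Since $g_j$ is idempotent,
$$
g_j=(g_j\circ g_j)^{j+1}\sqsubseteq(b_j\circ a)^{j+1}=[\emptyset].
$$
Lemma \ref{rational}, applied to $\lambda y.p~(\Phi_{R_A}~y)$, now gives
$a=p~a\sqsubseteq[\emptyset]$. But for $x=\tab~\Y~(\K~\top)$ we have $|x|=\NN$,
so that $|a~x|=A$ while $|[\emptyset]~x|=\emptyset$. This is a contradiction.
\end{proof}

\section{A model with join and a universal retraction}

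Berardi's model has no parallel or, while the proof of Theorem \ref{term} makes
essential use of join. One might suspect that a universal retraction simply
contradicts the laws of join. We show that it does not. We use continuity for
uncountable limits, a known device for building models of the $\lambda$-calculus;
see Di Gianantonio, Honsell and Plotkin \cite{DHP}.

\subsection{Uncountable limits}

A subset of a poset is \emph{$\omega_1$-directed} if each of its countable
subsets has an upper bound in it. Replacing directed sets by $\omega_1$-directed
ones gives the notions of \emph{$\omega_1$-continuous} map and
\emph{$\omega_1$-compact} element. In a complete lattice the $\omega_1$-compact
elements are closed under countable joins. The lattice is
\emph{$\omega_1$-algebraic} if each element is a join of such elements.

Complete lattices and $\omega_1$-continuous maps form a cartesian closed
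category. We write $\fun{L}_1$ for the function space, in which joins are
pointwise. Composition is $\omega_1$-continuous. If $L$ is $\omega_1$-algebraic
then so is $\fun{L}_1$. Indeed, for $\omega_1$-compact $k$ and $l$, the step
function with value $l$ on ${\uparrow}k$ and $\bot$ elsewhere is
$\omega_1$-compact, and every $\omega_1$-continuous map is a join of such step
functions. In this section a retraction is an idempotent element of $\fun{L}_1$.

The proof of the next lemma ends with the standard argument of closing off in
countably many steps. It is this step which fails for ordinary continuity.

\begin{lemma}\label{omega}
If $L$ is an $\omega_1$-algebraic lattice, there is an $\omega_1$-continuous map
$p$ from $\fun{L}_1$ to itself whose values are retractions and which fixes every
retraction.
\end{lemma}

\begin{proof}
If $g\leq gg$, then the monotone map $f\mapsto ff$ sends ${\uparrow}g$ to itself.
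By Tarski's theorem there is a least retraction $g^*$ above $g$, and $g^*$ is
monotone in $g$. Let $C(f)$ be the set of $\omega_1$-compact $g\leq f$ with
$g\leq gg$. It is closed under countable joins, hence $\omega_1$-directed. So
$$
p(f)=\bigsqcup\{g^*\mid g\in C(f)\}
$$
is an $\omega_1$-directed supremum of retractions, and is a retraction. The map
$p$ is $\omega_1$-continuous because the elements of $C(f)$ are
$\omega_1$-compact.

Let $a$ be a retraction. Then $g\leq a$ implies $g^*\leq a$, so $p(a)\leq a$.
Conversely let $k_0\leq a$ be $\omega_1$-compact. Since $a=aa$, the map $a$ is
the $\omega_1$-directed supremum of the maps $kk$ with $k\leq a$
$\omega_1$-compact. We can therefore choose $\omega_1$-compact $k_{n+1}\leq a$
with $k_n\leq k_{n+1}k_{n+1}$. Then $g=\bigsqcup_nk_n$ belongs to $C(a)$, and
$k_0\leq g\leq p(a)$. Hence $a\leq p(a)$.
\end{proof}

\subsection{Construction of the model}

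We adapt Scott's method \cite{Scott} of finding an extensional model as the image
of a closure operator on a graph model.

\begin{lemma}\label{lattice}
There is an $\omega_1$-algebraic lattice $L$ with at least two elements which is
order isomorphic to $\fun{L}_1$.
\end{lemma}

\begin{proof}
Let $W$ be a set of cardinality $2^{\aleph_0}$, and let $u$ range over its
countable subsets. Fix a bijection $(u,w)\mapsto\langle u,w\rangle$ from the
pairs with $w\in W$ onto $W$. On the power set $P(W)$ define
$$
F(x)(y)=\{w\mid\exists u\subseteq y.~\langle u,w\rangle\in x\},
\qquad
G(f)=\{\langle u,w\rangle\mid w\in f(u)\}.
$$
These maps are $\omega_1$-continuous, $FG$ is the identity of $\fun{P(W)}_1$, and
$GF\geq\id$.

The $\omega_1$-continuous maps $f\geq\id$ with $f(\emptyset)=\emptyset$ form a
complete lattice which is closed under $f\mapsto ff$. By Tarski's theorem the
retractions among them form a complete lattice $\mathcal{C}$. For
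$a\in\mathcal{C}$ put $\Psi(a)(x)=G(a\,F(x)\,a)$. Then $\Psi(a)$ is idempotent,
$\Psi(a)\geq GF\geq\id$, and $\Psi(a)(\emptyset)=\emptyset$. So $\Psi$ is a
monotone map of $\mathcal{C}$ to itself, and it has a fixed point $e$.

Let $L=\im(e)$. It is a complete lattice which contains $\emptyset$ and $W$, and
its $\omega_1$-directed suprema are unions. The elements $e(u)$ are
$\omega_1$-compact, and each $x\in L$ is the union of the $e(u)$ with
$u\subseteq x$. So $L$ is $\omega_1$-algebraic. Since $e=\Psi(e)$, we have
$x\in L$ if and only if $x=G(e\,F(x)\,e)$. Hence $F$ and $G$ restrict to inverse
isomorphisms between $L$ and $\{f\mid f=efe\}$, and this last poset is isomorphic
to $\fun{L}_1$.
\end{proof}

\begin{theorem}\label{positive}
There is a non-trivial extensional model of the $\lambda$-calculus which is a
complete lattice, in which the join is represented by an element and satisfies
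$(x\sqcup y)~z=(x~z)\sqcup(y~z)$, and which has a universal retraction.
\end{theorem}

\begin{proof}
The lattice $L$ of Lemma \ref{lattice} is isomorphic to its function space in a
cartesian closed category. It is thus an extensional model in which every
$\omega_1$-continuous map is represented. This applies to the join, and to the
map $p$ of Lemma \ref{omega} transported along the isomorphism. The equation
holds because joins of functions are pointwise.
\end{proof}

This model also has an element $\Div$ as in (T4), and it satisfies the first part
of Lemma \ref{rational}. So the proof of Theorem \ref{term} cannot do without the
second part of that lemma.

\section*{Conclusion}

The absence of a universal retraction in $P\omega$ is shared by every non-trivial
reflexive dcpo, since the numerals and one pair of comparable points already
produce a dense chain. It persists in the term model with join, where continuity
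is used only for the unfoldings of a fixed point combinator. Stability avoids the
obstruction by removing functions from the model, and $\omega_1$-continuity
avoids it by adding functions. With Scott domains and continuous maps, Theorem
\ref{unique} shows that the restriction to finitary retractions is forced as soon
as all finite retractions are admitted as types.

Bounded completeness is used in Lemma \ref{exist}, and so in the converse of
Theorem \ref{dense}. We do not know which dcpos without a dense chain have a
universal retraction outside this class.

\end{document}
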